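\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf{\Large Convergent path integral for a particle in an arbitrary noncommutative phase-space}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\noindent
We obtain the action of a particle in a noncommutative phase-space of any dimension, with any constant noncommutativity of coordinates and momenta, and prove that its path integral gives the propagator. Nonuniform magnetic fields and singular potentials are allowed. We split the algebra into two commuting parts and eliminate one of them exactly. What remains is an absolutely convergent real-time Wiener integral with a nonlocal action, an explicit boundary term and an explicit normalization. It tends to the propagator as the diffusion constant $\nu$ grows. For a class of potentials that includes the Coulomb potential, the error after time $T$ is $O(T/\nu)$ between states of finite energy, and this order in $\nu$ is optimal. In the plane, the known action is recovered and carried through the critical point, where the direction of its nonlocality in time reverses.

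\vskip 1cm

Noncommutative (NC) coordinates go back to Snyder \cite{snyder} and arise naturally in string theory \cite{sw}. When the momenta also fail to commute, one has a noncommutative phase-space (NCPS). Quantum mechanics on the planar NCPS has two phases separated by a critical point \cite{duval,nair,bell}.

Formal phase-space path integrals for NC systems were given in \cite{acat,gitman}, and quadratic systems were treated in \cite{drag}. Working with Hilbert-Schmidt operators \cite{fgs}, Gangopadhyay and Scholtz found an action for paths in the NC plane itself \cite{sgfgs} and added a uniform magnetic field \cite{SGFS}. Gangopadhyay and Halder extended it to the planar NCPS \cite{GH}. These actions are confined to two dimensions and uniform fields, and their derivations do not reach beyond the critical point. The path integrals are also formal. They contain an undetermined constant, a boundary operator of infinite order and the inverse of a time derivative operator, and their convergence is not established.

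In this paper we remove these restrictions by combining three known ideas. The first is the splitting of the algebra into commuting parts, used in the plane in \cite{nair,bell}. The link between the extra variables and the nonlocal action was discussed in \cite{rohwer}. The second is Feynman's elimination of a forced oscillator \cite{feyn}. The third is the Wiener regularization of Daubechies and Klauder \cite{DK}, which works by damping all Landau levels but the lowest. Their theorem concerns a local action on the whole phase-space. So do its later versions, in imaginary time for singular semibounded symbols \cite{bodmann} and in real time \cite{yama}. We therefore prove convergence directly, and in doing so obtain a sharp rate. Rates for strong damping limits with bounded Hamiltonians are given in \cite{zeno}, and the oscillator is solved at finite $\nu$ in \cite{gov}. We know of no earlier error bound for this regularization with singular potentials.

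We set $\hbar=1$ and consider the algebra
\begin{equation}
[\hat x_i,\hat x_j]=i\theta_{ij}~,\quad[\hat x_i,\hat p_j]=i\tilde\hbar\,\delta_{ij}~,\quad[\hat p_i,\hat p_j]=i\bar\theta_{ij}\quad(i,j=1,\dots,d)
\label{alg}
\end{equation}
where $\tilde\hbar\neq0$ is real and $\theta$, $\bar\theta$ are real antisymmetric matrices of any rank. If $\theta$ is invertible we put $\hat\xi=\hat x$, and our paths will lie in configuration space. Otherwise $\hat\xi$ consists of $\hat x$ and $\sigma\hat p_\parallel$, where $\hat p_\parallel$ denotes the components along $\ker\theta$ and $\sigma>0$ is an arbitrary scale. For $d=3$ and $\theta\ne0$ this adds one variable. Write $[\hat\xi_a,\hat\xi_b]=i\Omega_{ab}$ and $[\hat\xi_a,\hat p_j]=i\Gamma_{aj}$. The matrix $\Omega$ is the direct sum of the invertible part of $\theta$ and the block $\left(\begin{smallmatrix}0&\sigma\tilde\hbar\\-\sigma\tilde\hbar&\sigma^2\bar\theta_\parallel\end{smallmatrix}\right)$. It is therefore invertible, of some even size $2n$. With $M=(\Omega^{-1}\Gamma)^{\rm T}$, the operators $\hat k=\hat p-M\hat\xi$ satisfy
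\begin{equation}
[\hat\xi_a,\hat k_j]=0~,\quad[\hat k_i,\hat k_j]=i\Lambda_{ij}~,\quad\Lambda=\bar\theta-M\Omega M^{\rm T}~.
\label{split}
\end{equation}
For invertible $\theta$ we have $M=-\tilde\hbar\theta^{-1}$ and $\Lambda=\bar\theta+\tilde\hbar^2\theta^{-1}$.

Each of the two parts is represented on a Fock space. An orthogonal change of axes brings $\Omega$ to $2\times2$ blocks $\theta_j\epsilon$ with $\theta_j>0$ and $\epsilon_{12}=1$. We define $\hat b_j=(\hat\xi_{2j-1}+i\hat\xi_{2j})/\sqrt{2\theta_j}$, and the same formula identifies $\xi\in\mathbb R^{2n}$ with $z\in\mathbb C^n$. The Fock space $\mathcal H_c$ of the $\hat b_j$ has normalized coherent states $|z\rangle$, which are complete with the measure $d\mu=d^{2n}z/\pi^n$. Next, let $e_\alpha$ be the eigenvectors of the Hermitian matrix $i\Lambda$ with positive eigenvalues $m\omega_\alpha$, where $m$ is the mass. We normalize them by $\bar e_\alpha\cdot e_\beta=m\omega_\alpha\delta_{\alpha\beta}$. Then $e_\alpha\cdot e_\beta=0$ and $i\Lambda=\sum_\alpha(e_\alpha\bar e_\alpha^{\rm T}-\bar e_\alpha e_\alpha^{\rm T})$, so that eq.(\ref{split}) is represented by
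\begin{equation}
\hat k=k_0+\sum_\alpha(e_\alpha\hat c_\alpha+\bar e_\alpha\hat c_\alpha^\dagger)~,\quad[\hat c_\alpha,\hat c_\beta^\dagger]=\delta_{\alpha\beta}~.
\end{equation}
The real vector $k_0\in\ker\Lambda$ gives the values of the central elements. It vanishes unless the algebra (\ref{alg}) is degenerate, that is, critical. The $\hat c_\alpha$ act on a Fock space $\mathcal H_k$ with normalized coherent states $|w\rangle$. The quantum Hilbert space is $\mathcal H_q=\mathcal H_c\otimes\mathcal H_k$, and the states $|z,w)=|z\rangle\otimes|w\rangle$ are complete in it. We write $\mathcal F\subset\mathcal H_q$ for the finite linear combinations of number states.

Let $V(z)$ and $A(z)$ be real scalar and vector potentials, and put
\begin{equation}
F=k_0+M\xi-A~,\quad f_\alpha=\frac{\bar e_\alpha\cdot F}{m}~,\quad U=\frac{F^2}{2m}+V~.
\end{equation}
At each point $z$ we have the following operator on $\mathcal H_k$:
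\begin{align}
h(z)&=\frac{(\hat k+M\xi-A)^2}{2m}+V\nonumber\\
&=\sum_\alpha\left[\omega_\alpha\left(\hat c_\alpha^\dagger\hat c_\alpha+\tfrac12\right)+f_\alpha\hat c_\alpha^\dagger+\bar f_\alpha\hat c_\alpha\right]+U~.
\label{h}
\end{align}
We order functions of $\hat\xi$ antinormally, $\hat V=\int d\mu\,V(z)|z\rangle\langle z|$. The Hamiltonian is
\begin{equation}
\hat H=\int d\mu\,|z\rangle\langle z|\otimes h(z)=\frac{(\hat p-\hat A)^2}{2m}+\hat V+\frac{\widehat{F^2}-\hat F^2}{2m}
\label{H}
\end{equation}
where the first expression is the definition. The last term is a constant if $A$ is affine, in particular if $A=0$. For polynomial potentials it can be absorbed in $V$, and other orderings amount to redefining the polynomials. If $\theta$ is singular, the ordering also averages $V$ along $\ker\theta$ with a Gaussian of variance $O(\sigma)$, which may be chosen as small as one likes.

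We make two assumptions, modelled on those of \cite{DK} apart from the singular term $V_2$. The first is that $V=V_1+V_2$ with
\begin{equation}
\int d\mu\,(|A|^4+V_1^2)\,e^{-\varepsilon|z|^2}<\infty~,\qquad\int d\mu\,|V_2||u|^2\le C\int d\mu\,(|\nabla u|^2+|u|^2)
\label{cond}
\end{equation}
for all $\varepsilon>0$ and all $u$ in the Sobolev space $H^1$. Here and below $C$ is a constant that may change from line to line. No smallness is required, so $V_2$ may be any multiple of $1/|x|$ for $d\geq2$, or of $1/|x|^2$ for $d\geq3$. The second assumption is that $\hat H$ is essentially self-adjoint on $\mathcal F$. Without it, eq.(\ref{H}) on $\mathcal F$ does not determine a propagator. We shall show that it follows from (\ref{cond}) in two classes:
\begin{itemize}
\item[(I)] $A$ is affine plus bounded, and $V_1$ is a non-negative quadratic form;
\item[(II)] $A$ is affine, and $V_1$ is a polynomial of degree at most two plus a function invariant under $z\to e^{i\varphi}z$.
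\end{itemize}
For invertible $\theta$, class (II) contains every central $V_1$ that obeys (\ref{cond}). This includes $-|x|^4$, for which the commutative problem has no unique dynamics.

We now derive the action. Fix a path $z(t)$ along which $f_\alpha$ and $U$ are integrable, and consider $i\partial_t\mathcal U_t=h(z(t))\,\mathcal U_t$ with $\mathcal U_0=1$. By eq.(\ref{h}), it is solved by $\mathcal U_t|w_0\rangle=e^{\lambda(t)+w(t)\cdot\hat c^\dagger}|0\rangle$, where
\begin{equation}
i\dot w_\alpha=\omega_\alpha w_\alpha+f_\alpha~,\qquad i\dot\lambda=U+\sum_\alpha\left(\tfrac12\omega_\alpha+\bar f_\alpha w_\alpha\right)
\label{ode}
\end{equation}
with $w(0)=w_0$ and $\lambda(0)=-|w_0|^2/2$. This map preserves inner products and has dense range, so it extends to a unitary operator. Let $S_0=\frac i2\int(\bar z\cdot dz-z\cdot d\bar z)$, which is real. Integrating eq.(\ref{ode}) gives $e^{iS_0}\langle w_f|\mathcal U_T|w_0\rangle=e^{iS+B}$, with the action
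\begin{align}
S={}&\frac i2\int_0^T(\bar z\cdot dz-z\cdot d\bar z)-\int_0^Tdt\left[\frac{F^2}{2m}+V\right]\nonumber\\
&+i\sum_\alpha\int_0^Tdt\int_0^tds~\bar f_\alpha(z(t))\,e^{-i\omega_\alpha(t-s)}f_\alpha(z(s))
\label{ACTION}
\end{align}
and the boundary term
\begin{align}
B={}&-\tfrac12|w_f|^2-\tfrac12|w_0|^2+\sum_\alpha\Big[\bar w_{f\alpha}w_{0\alpha}e^{-i\omega_\alpha T}-\tfrac i2\omega_\alpha T\nonumber\\
&-i\int_0^Tdt\left(\bar w_{f\alpha}e^{-i\omega_\alpha(T-t)}f_\alpha(z(t))+w_{0\alpha}e^{-i\omega_\alpha t}\bar f_\alpha(z(t))\right)\Big]~.
\label{B}
\end{align}
Unitarity implies $|e^{iS+B}|\le1$. Moreover, velocities occur only in $S_0$, which on a Brownian path is a multiple of L\'evy's stochastic area. The action (\ref{ACTION}) can therefore be integrated against Wiener measure as it stands.

Let $d\mathcal P_{\nu,t}$ be the conditional Wiener measure with generator $\nu\,\partial_z\cdot\partial_{\bar z}$ on paths from $z'$ to $z$ in time $t$. Its total mass is the heat kernel $(\nu t)^{-n}e^{-|z-z'|^2/\nu t}$. Our main result is that, under the two assumptions, for all $T>0$, all $w_0,w_f$, and all $z_0,z_f$ near which $A$ and $V$ are bounded,
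\begin{equation}
(z_f,w_f|e^{-iT\hat H}|z_0,w_0)=\lim_{\nu\to\infty}e^{n\nu T/2}\int_{z_0}^{z_f}d\mathcal P_{\nu,T}~e^{iS+B}~.
\label{MAIN}
\end{equation}
For general states we integrate over the end points. Let $\mathcal K=L^2(d\mu;\mathcal H_k)$ and let $J:\mathcal H_q\to\mathcal K$ be the isometry $(J\psi)(z)=\langle z|\psi\rangle$. Define $W_\nu(t)$ on $\mathcal K$ by the kernel
\begin{equation}
W_\nu(t;z,z')=e^{n\nu t/2}\int_{z'}^{z}d\mathcal P_{\nu,t}~e^{iS_0}\,\mathcal U_t
\label{W}
\end{equation}
whose matrix elements between $\langle w_f|$ and $|w_0\rangle$ are the integrals in eq.(\ref{MAIN}). Then, for every $\psi\in\mathcal H_q$,
\begin{equation}
\lim_{\nu\to\infty}~\sup_{0\le t\le T}\|W_\nu(t)J\psi-Je^{-it\hat H}\psi\|=0~.
\label{STRONG}
\end{equation}
In class (I) we have in addition
\begin{equation}
\left|\langle J\phi,W_\nu(T)J\psi\rangle-(\phi,e^{-iT\hat H}\psi)\right|\le\frac{CT}{\nu}\,\|\phi\|_E\|\psi\|_E
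\label{RATE}
\end{equation}
with $C$ independent of $\nu,T,\phi,\psi$. Here $\|\psi\|_E^2=(\psi,(1+\hat H_0)\psi)$, and $\hat H_0\geq0$ is the symmetrically ordered quadratic Hamiltonian built from $V_1$ and the affine part of $A$.

To prove these statements, we first check that the integrals are defined. By (\ref{cond}), $|f|+|U|$ is integrable against every Gaussian (for $V_2$, take $u$ Gaussian). Its time integral along a Brownian path thus has finite mean if the starting point has a Gaussian distribution. The same holds for a fixed starting point near which $A$ and $V$ are bounded. On each half of the time interval, the density of a pinned path is at most a constant times that of a free path from the nearer end point. Hence $\mathcal U_t$ exists almost surely in eq.(\ref{MAIN}), and in eq.(\ref{W}) for almost all end points.

We need some standard facts about the Landau problem. Put $q_j=\partial_{z_j}+\bar z_j/2$ and $\beta_j=\partial_{\bar z_j}+z_j/2$. These are two commuting sets of annihilation operators on $\mathcal K$, and
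\begin{equation}
z=\beta+q^\dagger~,\quad qJ=0~,\quad\beta J=J\hat b~,\quad\beta^\dagger J=J\hat b^\dagger~.
\label{ladder}
\end{equation}
The operator $N=q^\dagger\cdot q$ has spectrum $0,1,2,\dots$, and its null space is the range of $J$. Since $N+\frac n2=-\partial_z\cdot\partial_{\bar z}+\frac12(z\cdot\partial_z-\bar z\cdot\partial_{\bar z})+\frac14|z|^2$ is a Landau Hamiltonian, the Feynman-Kac-It\^o and Mehler formulas \cite{simon} give, with $s=\nu t$,
\begin{equation}
e^{ns/2}\int_{z'}^zd\mathcal P_{\nu,t}\,e^{iS_0}=e^{-sN}(z,z')=\frac{\langle z|z'\rangle}{(1-e^{-s})^n}\exp\left(-\frac{|z-z'|^2}{e^s-1}\right).
\label{mehler}
\end{equation}
Let $\mathcal K_\pm$ be the mutually dual spaces with norms $\|\Psi\|_\pm=\|(N+1)^{\pm1/2}\Psi\|$. The diamagnetic inequality \cite{simon} bounds $|\nabla|u||$ by the modulus of the covariant derivative of $u$. Applied to each component of $\Psi$, it turns (\ref{cond}) into $\||V_2|^{1/2}\Psi\|\le C\|\Psi\|_+$. By duality,
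\begin{equation}
\|V_2\Psi\|_-\le C\,\||V_2|^{1/2}\Psi\|\le C\,\|\Psi\|_+~.
\label{V2}
\end{equation}
Call $\Phi$ a test vector if it is a finite combination of number states of $q$, $\beta$ and $\hat c$. Its components are polynomials times $e^{-|z|^2/2}$. By (\ref{cond}), $(h-V_2)\Phi\in\mathcal K$, and hence $h\Phi\in\mathcal K_-$. Since $\|J^\dagger\Psi\|\le\|\Psi\|_-$, the operator $\hat H=J^\dagger hJ$ is well defined and symmetric on $\mathcal F$, and $\hat V_2$ is bounded.

The next step is to find the equation obeyed by $\Psi_t=W_\nu(t)J\psi$. Let $P_L$ project $\mathcal H_k$ on at most $L$ quanta. Let $h_L(z)=P_Lh(z)P_L$ where $|F|+|V|\le L$, and $h_L(z)=0$ elsewhere. Since $h_L$ is bounded, the Dyson series of the corresponding $\mathcal U^L_t$ converges uniformly in the path. We insert it in eq.(\ref{W}) and use the Markov property and eq.(\ref{mehler}) term by term. The result is the Dyson series of
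\begin{equation}
W^L_\nu(t)=e^{-t(\nu N+ih_L)}~.
\label{WL}
\end{equation}
On each admissible path, Duhamel's formula gives
\begin{equation}
\|(\mathcal U_t^L-\mathcal U_t)|w_0\rangle\|\le\int_0^tds\,\|(h_L-h)(z(s))\,\mathcal U_s|w_0\rangle\|~.
\label{duh}
\end{equation}
The integrand tends to zero as $L\to\infty$. It is at most $C(1+|f|+|U|)$, because $w(s)$ in eq.(\ref{ode}) is bounded. Thus $\mathcal U_t^L\to\mathcal U_t$ strongly. All the kernels are dominated by $e^{n\nu t/2}$ times the heat kernel, so $W^L_\nu(t)\to W_\nu(t)$ strongly. In particular $\|W_\nu(t)\|\le1$.

By eq.(\ref{WL}), $\Psi^L_t=W_\nu^L(t)J\psi$ obeys $\partial_t\|\Psi^L_t\|^2=-2\nu\|N^{1/2}\Psi^L_t\|^2$. Hence $\Psi^L$ is bounded in $L^2([0,T];\mathcal K_+)$ and converges weakly there to $\Psi$. Weak lower semicontinuity yields
\begin{equation}
\|\Psi_T\|^2+2\nu X^2\le\|\psi\|^2~,\qquad X^2=\int_0^Tdt\,\|N^{1/2}\Psi_t\|^2~.
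\label{diss}
\end{equation}
For a test vector, $h_L\Phi\to h\Phi$ in $\mathcal K_-$, by dominated convergence and the first inequality in (\ref{V2}). We may therefore take the limit in the equation for $\Psi^L$ to get
\begin{equation}
\langle\Phi,\Psi_t\rangle-\langle\Phi,\Psi_0\rangle=-\int_0^tds\left[\nu\langle N\Phi,\Psi_s\rangle+i\langle h\Phi,\Psi_s\rangle\right].
\label{weak}
\end{equation}
Now take $\Phi=J\phi$ with $\phi\in\mathcal F$, so that $N\Phi=0$. The vector $hJ\phi-J\hat H\phi$ is orthogonal to the null space of $N$, and $N+1\le2N$ off that space. With $\psi_\nu(t)=J^\dagger\Psi_t$ and $\rho(\phi)=\sqrt2\,\|hJ\phi-J\hat H\phi\|_-$, we obtain
\begin{equation}
\left|(\phi,\psi_\nu(t')-\psi_\nu(t))+i\int_t^{t'}\!ds\,(\hat H\phi,\psi_\nu(s))\right|\le\rho(\phi)\int_t^{t'}\!ds\,\|N^{1/2}\Psi_s\|~.
\label{key}
\end{equation}

We can now prove eq.(\ref{STRONG}). By (\ref{diss}), the right side of (\ref{key}) is at most $\rho(\phi)\|\psi\|\sqrt{(t'-t)/2\nu}$. For each number state $\phi$, the functions $(\phi,\psi_\nu(t))$ with $\nu\geq1$ are thus bounded and equicontinuous. By the Arzel\`a-Ascoli theorem and a diagonal argument, every sequence $\nu\to\infty$ has a subsequence along which $\psi_\nu(t)$ converges weakly, uniformly on $[0,T]$. The limit $u(t)$ is bounded and weakly continuous, and it satisfies (\ref{key}) with zero on the right. By essential self-adjointness, this extends to all $\phi$ in the domain of the self-adjoint closure, which we also call $\hat H$. For such $\phi$, the function $(e^{-it\hat H}\phi,u(t))$ has zero derivative. Hence $u(t)=e^{-it\hat H}\psi$ for every subsequence. Finally,
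\begin{equation}
\|\Psi_t-Ju(t)\|^2\le2\|\psi\|^2-2\,{\rm Re}\,(u(t),\psi_\nu(t))\to0
\end{equation}
uniformly in $t$, since the set of vectors $u(t)$, $0\le t\le T$, is compact.

To fix the end points, we cut off a layer of duration $s/\nu$ at each end of the path. The Markov property writes the expression under the limit in eq.(\ref{MAIN}) as $\langle\Phi_f,W_\nu(T-2s/\nu)\Phi_0\rangle$, where
\begin{equation}
\Phi_0(z)=W_\nu(s/\nu;z,z_0)|w_0\rangle~,\quad\Phi_f(z)=W_\nu(s/\nu;z_f,z)^\dagger|w_f\rangle~.
\end{equation}
Rescaling time in a layer turns the measure into $d\mathcal P_{1,s}$, leaves $S_0$ unchanged and replaces $h$ by $h/\nu$. As in (\ref{duh}), the unitary generated by $h/\nu$ tends strongly to $1$ on almost every path, and so does its adjoint. At fixed $s$, dominated convergence then gives $\Phi_0\to e^{-sN}(\cdot,z_0)|w_0\rangle$ in $\mathcal K$ as $\nu\to\infty$. By eq.(\ref{mehler}), this vector tends to $J|z_0,w_0)$ as $s\to\infty$. Likewise $\Phi_f$ tends to $J|z_f,w_f)$. Since $\|W_\nu\|\le1$, replacing $\Phi_0$ and $\Phi_f$ by these two vectors causes an error that vanishes when $\nu\to\infty$ and then $s\to\infty$. After the replacement eq.(\ref{STRONG}) applies, and eq.(\ref{MAIN}) follows.

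We next verify essential self-adjointness in the two classes. For class (II) we use Carleman's argument for Jacobi matrices \cite{akh}. The bounded operator $\hat V_2$ may be dropped. The invariant part of $V_1$ conserves the total number of quanta, and the rest of $\hat H$ has degree at most two in the ladder operators. Let $Q_L$ project $\mathcal H_q$ on at most $L$ quanta, and suppose $\hat H^\dagger\psi=\pm i\psi$. Taking the imaginary part of $(\hat HQ_L\psi,\psi)=\pm i\|Q_L\psi\|^2$ gives, for $L\geq2$,
\begin{equation}
\|Q_L\psi\|^2\le|(\hat HQ_L\psi,(1-Q_L)\psi)|\le CL\,\|(Q_{L+2}-Q_{L-2})\psi\|^2~.
\end{equation}
Thus $\sum_L\|Q_L\psi\|^2/L$ is finite. This forces $\psi=0$, so both deficiency indices vanish. The same argument applies to $\hat H_0$.

In class (I) we can write $h=\sum_r(\ell_r^2+v_r\ell_r)+v_0+V_2$, where the $v$'s are bounded functions of $z$ and each $\ell_r$ is real and affine in $\hat k$ and $\xi$. By eq.(\ref{ladder}), $\ell_rJ=J\hat\ell_r+\eta_rJ$. Here $\hat\ell_r$ is the same function of $\hat k$ and $\hat\xi$, and $\eta_r$ is linear in $q$ and $q^\dagger$. Since $\hat H_0=\sum_r\hat\ell_r^2$, we have for $\phi\in\mathcal F$
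\begin{equation}
hJ\phi-J\hat H_0\phi=\sum_r\left[(2\eta_r+v_r)J\hat\ell_r\phi+(\eta_r+v_r)\eta_rJ\phi\right]+(v_0+V_2)J\phi~.
\label{expand}
\end{equation}
The operators $\eta_rJ$ and $\eta_r^2J$ are bounded because $qJ=0$. With (\ref{V2}), the $\mathcal K_-$ norm of (\ref{expand}) is at most $C\|\phi\|_E$. Its components along and orthogonal to the range of $J$ give
\begin{equation}
\|(\hat H-\hat H_0)\phi\|\le C\|\phi\|_E~,\qquad\rho(\phi)\le C\|\phi\|_E~.
\label{rho}
\end{equation}
The first inequality says that $\hat H-\hat H_0$ has relative bound zero with respect to $\hat H_0$. The Kato-Rellich theorem \cite{RS} then shows that $\hat H$ is essentially self-adjoint on $\mathcal F$. The same inequality makes $\|\phi\|_E^2$ equivalent to the conserved quantity $(\phi,(\hat H+C)\phi)$ for large $C$. Therefore $\|e^{-it\hat H}\phi\|_E\le C\|\phi\|_E$ for all $t$.

We now prove the error bound. By (\ref{rho}), the inequality (\ref{key}) extends to the domain of $\hat H$, with $C\|\phi\|_E$ in place of $\rho(\phi)$. For $\phi$ in this domain put $\phi_t=e^{i(T-t)\hat H}\phi$, and take a partition $\{t_j\}$ of $[0,T]$. The increment of $(\phi_t,\psi_\nu(t))$ over one step is
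\[
(\phi_{t_j},\psi_\nu(t_{j+1})-\psi_\nu(t_j))+i\int_{t_j}^{t_{j+1}}ds\,(\hat H\phi_s,\psi_\nu(t_{j+1}))~.
\]
We apply (\ref{key}) to the first term and sum over $j$. The terms containing $\hat H$ cancel as the mesh tends to zero, because $(\hat H\phi_s,\psi_\nu(s'))$ is jointly continuous. This leaves
\begin{equation}
|(\phi,\psi_\nu(T))-(\phi,e^{-iT\hat H}\psi)|\le C\sqrt T\,\|\phi\|_E\,X~.
\label{half}
\end{equation}
The inequality (\ref{diss}) alone gives only $X=O(\nu^{-1/2})$. To do better, take a unit vector $\psi$ in the domain and put $\phi=e^{-iT\hat H}\psi$ in (\ref{half}). This shows that $1-\|\Psi_T\|\le C\sqrt T\|\psi\|_EX$. Feeding it back into (\ref{diss}), we find
\begin{equation}
2\nu X^2\le1-\|\Psi_T\|^2\le2(1-\|\Psi_T\|)\le2C\sqrt T\,\|\psi\|_E\,X~.
\end{equation}
Hence $X\le C\sqrt T\|\psi\|_E/\nu$, and (\ref{half}) becomes (\ref{RATE}). The bound extends by density to all states of finite energy.

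The order $1/\nu$ cannot be improved, even for $A=V=0$. In that case let $\Phi=2\sum_r\eta_rJ\hat\ell_r\psi$ be the $N=1$ component of $hJ\psi$. If it vanished for all $\psi\in\mathcal F$, we would have $M^{\rm T}\hat p=0$. This is impossible, since $\Omega M^{\rm T}\hat p=\Gamma\hat p$ has $\tilde\hbar\hat p$ among its components. Choose a unit vector $\psi\in\mathcal F$ with $\Phi\neq0$. Eqs.(\ref{weak}) and (\ref{STRONG}) give
\begin{equation}
\lim_{\nu\to\infty}\nu\int_0^tds\,\langle\Phi,\Psi_s\rangle=-i\int_0^tds\,\langle h\Phi,Je^{-is\hat H}\psi\rangle=-it\|\Phi\|^2+o(t)~.
\end{equation}
Since $|\langle\Phi,\Psi_s\rangle|\le\|\Phi\|\,\|N^{1/2}\Psi_s\|$, there is a $\delta>0$ such that $X\geq\delta/\nu$ for large $\nu$. Then (\ref{diss}) gives $\|\Psi_T\|\le1-\delta^2/\nu$. For $\phi=e^{-iT\hat H}\psi$, the left side of (\ref{RATE}) is therefore at least $\delta^2/\nu$.

We now specialize to the plane, with $\theta_{ij}=\theta\epsilon_{ij}$, $\theta>0$, $\bar\theta_{ij}=\bar\theta\epsilon_{ij}$ and $A=k_0=0$. Put
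\begin{equation}
\kappa=\tilde\hbar^2-\theta\bar\theta~,\quad\varpi=\frac{\kappa}{m\theta}~,\quad g=\frac{\tilde\hbar^2}{m\theta}~.
\end{equation}
Then $\Lambda=-m\varpi\epsilon$ and $F^2/2m=g|z|^2$. For $\kappa\neq0$ there is one oscillator, of frequency $|\varpi|$, with $e$ proportional to $(1,i\,{\rm sgn}\,\kappa)$. A choice of phase gives $f=-\sqrt{g|\varpi|}\,\bar z$ for $\kappa>0$ and $f=-\sqrt{g|\varpi|}\,z$ for $\kappa<0$. The action (\ref{ACTION}) becomes
\begin{equation}
S=S_0+\int_0^Tdt\left[-g\bar zz+g\varpi\,\bar z\,(\varpi+i\partial_t)^{-1}z-V\right]
\label{plane}
\end{equation}
where the inverse is now unambiguous:
\begin{equation}
(\varpi+i\partial_t)^{-1}z(t)=\begin{cases}\phantom{-}i\int_t^Tds\,e^{i\varpi(t-s)}z(s)~,&\kappa>0~,\\[4pt]-i\int_0^tds\,e^{i\varpi(t-s)}z(s)~,&\kappa<0~.\end{cases}
\end{equation}
It is advanced in one phase and retarded in the other. At $\kappa=0$ the nonlocal term is absent and the action is of first order, in agreement with \cite{duval,SGFS}. Eq.(\ref{MAIN}) holds in all three cases.

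The parametrization of \cite{GH} is $\tilde\hbar=1+\theta\bar\theta/4$. It gives $\kappa=a^2$ with $a=1-\theta\bar\theta/4$, which is why $\kappa<0$ is out of its reach. For $|\theta\bar\theta|<4$, the operator $\hat c$ is right multiplication by $\hat b^\dagger$ on Hilbert-Schmidt operators, and the state $|z\rangle\langle z|$ used there is our $|z,w)$ with $w=\bar z$. Writing $D=i\partial_t$ and using $g-\varpi=\bar\theta/m$, the quadratic kernel of eq.(\ref{plane}) is
\begin{equation}
D-g+\frac{g\varpi}{D+\varpi}=\frac{D(D-\bar\theta/m)}{D+\varpi}=\frac{(D-a\bar\theta/2m)^2}{D+\varpi}-\frac{\theta\bar\theta^2}{4m}~.
\end{equation}
The last expression is the kernel found in \cite{GH}. That action is thus a special case of eq.(\ref{ACTION}), up to boundary terms and the ordering of the potential.

We finally compute the frequencies of the free particle and the harmonic oscillator for $\kappa\neq0$. When we vary $\bar z$, the term $B$ contributes a source proportional to $e^{i\varpi t}$, which $\varpi+i\partial_t$ annihilates. The stationary paths therefore obey
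\begin{equation}
\ddot z+\frac{i\bar\theta}{m}\dot z+(\varpi+i\partial_t)\frac{\partial V}{\partial\bar z}=0~.
\end{equation}
For $V=\frac12m\omega_0^2|x|^2=m\omega_0^2\theta|z|^2$ and $z\sim e^{-i\gamma t}$, we find in both phases
\begin{equation}
\gamma=\frac12\left[\frac{\bar\theta}{m}+m\omega_0^2\theta\pm\sqrt{\left(\frac{\bar\theta}{m}+m\omega_0^2\theta\right)^2+4\kappa\omega_0^2}\,\right].
\label{freq}
\end{equation}
The free particle has $\gamma=\bar\theta/m$ and $0$. As an independent check, the Heisenberg equations for $Z=\hat x_1+i\hat x_2$ and $\Pi=\hat p_1+i\hat p_2$ are
\begin{equation}
\dot Z=\frac{\tilde\hbar}{m}\Pi-im\omega_0^2\theta Z~,\qquad\dot\Pi=-\tilde\hbar m\omega_0^2Z-\frac{i\bar\theta}{m}\Pi~.
\end{equation}
They give $(\gamma-m\omega_0^2\theta)(\gamma-\bar\theta/m)=\tilde\hbar^2\omega_0^2$, whose roots are (\ref{freq}). These are the known canonical frequencies \cite{nair}. The frequencies printed in the preprint version of \cite{GH} differ from them when $\theta\bar\theta\neq0$. Since the kernels agree, the discrepancy lies in the equations of motion given there.

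To summarize, the action (\ref{ACTION}) and the boundary term (\ref{B}) give the exact propagator through eq.(\ref{MAIN}). This holds in every dimension, in both phases and at criticality, for all potentials that satisfy (\ref{cond}) and define an essentially self-adjoint Hamiltonian. The paths lie in configuration space when $\theta$ is invertible, and carry one extra variable for each commuting direction otherwise. In class (I), which includes the free particle, the oscillator and the Coulomb problem in a uniform magnetic field, the integral with end points integrated against finite-energy states has an error $O(T/\nu)$. This order in $\nu$ is the best possible.

\begin{thebibliography}{99}
\bibitem{snyder} H.S. Snyder, Phys. Rev. 71 (1947) 38.
\bibitem{sw} N. Seiberg, E. Witten, JHEP 09 (1999) 032.
\bibitem{duval} C. Duval, P.A. Horv\'athy, Phys. Lett. B 479 (2000) 284.
\bibitem{nair} V.P. Nair, A.P. Polychronakos, Phys. Lett. B 505 (2001) 267.
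\bibitem{bell} S. Bellucci, A. Nersessian, C. Sochichiu, Phys. Lett. B 522 (2001) 345.
\bibitem{acat} C. Acatrinei, JHEP 09 (2001) 007.
\bibitem{gitman} D.M. Gitman, V.G. Kupriyanov, arXiv:0707.0310.
\bibitem{drag} B. Dragovich, Z. Raki\'c, arXiv:hep-th/0401198; arXiv:hep-th/0501231.
\bibitem{fgs} F.G. Scholtz, L. Gouba, A. Hafver, C.M. Rohwer, J. Phys. A 42 (2009) 175303.
\bibitem{sgfgs} S. Gangopadhyay, F.G. Scholtz, Phys. Rev. Lett. 102 (2009) 241602.
\bibitem{SGFS} S. Gangopadhyay, F.G. Scholtz, arXiv:1309.3144.
\bibitem{GH} S. Gangopadhyay, A. Halder, EPL 117 (2017) 10010; arXiv:1605.03288.
\bibitem{rohwer} C.M. Rohwer, K.G. Zloshchastiev, L. Gouba, F.G. Scholtz, arXiv:1004.1984.
\bibitem{feyn} R.P. Feynman, Phys. Rev. 80 (1950) 440.
\bibitem{DK} J.R. Klauder, I. Daubechies, Phys. Rev. Lett. 52 (1984) 1161; I. Daubechies, J.R. Klauder, J. Math. Phys. 26 (1985) 2239.
\bibitem{bodmann} B.G. Bodmann, arXiv:math-ph/0207026.
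\bibitem{yama} H. Yamashita, arXiv:2208.12446; arXiv:2209.04139.
\bibitem{zeno} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, K. Yuasa, Quantum 3 (2019) 152; R. Salzmann, arXiv:2409.06469.
\bibitem{gov} J. Govaerts, C.M. Bwayi, O. Mattelaer, arXiv:0908.0805.
\bibitem{simon} B. Simon, {\it Functional Integration and Quantum Physics}, Academic Press (1979).
\bibitem{akh} N.I. Akhiezer, {\it The Classical Moment Problem}, Oliver and Boyd (1965).
\bibitem{RS} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press (1975), Theorem X.12.
\end{thebibliography}

\end{document}
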